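\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\title[Paracanonical curves and the bicanonical map]
{Paracanonical curves and the bicanonical map of surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{facts}[thm]{Standard facts}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{thm}

\begin{document}

\begin{abstract}
We give a short proof of Xiao's theorem that a surface of general type
with $p_2>2$ has a generically finite bicanonical map. Apart from
textbook facts, it consists of one application of the vanishing theorem
and of a countability argument: the paracanonical curves of an irregular
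surface cannot all be built from the fibres of a rational pencil.
\end{abstract}
\maketitle

\section*{\bf Introduction}

A minimal complex surface $S$ of general type has
$$p_2(S)=K_S^2+\chi(\sO_S)\geq 2$$
independent bicanonical sections. Two sections can only map $S$ to a
line. G.~Xiao showed that in every other case the bicanonical image is a
surface.

\begin{thm}[Xiao \cite{X1}, Theorem 1]\label{main}
A minimal projective surface $S$ of general type has a generically finite
bicanonical map exactly when $p_2(S)>2$.
\end{thm}

We know of three earlier proofs. Xiao's rests on Horikawa's description
of the degenerate fibres of genus two fibrations. Chen and Viehweg
\cite{CV} reduce to $p_2(S)=3$ by a vanishing theorem. They then apply
results of Bombieri and Beauville on surfaces with small $K_S^2$, and
analyse the fixed part of $|2K_S|$ and the reducible fibres of a genus
two fibration. The shortest proof, and the closest to ours, is that of
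Mendes Lopes \cite{ML}. It quotes five theorems: the base point freeness
of $|2K_S|$ for $p_g\geq 1$ or $K_S^2\geq 5$, Xiao's bound $K_S^2\leq 2$
for genus two fibrations with $p_g=0$ \cite{X2}, Beauville's theorem on
irregular \'etale covers \cite[Corollaire 5.8]{Bea}, the theorem of
de Franchis on irregular double covers, and Arakelov's inequality.

The proof below needs none of these five theorems, no classification
results for surfaces with small invariants, and nothing about genus two
fibrations. Suppose that $p_2(S)>2$ and that $|2K_S|$ is composite with a
pencil. The pencil is easily seen to be rational. Riemann--Roch and the
vanishing theorem then produce an irregular double cover $T\to S$,
branched at most along $(-2)$-curves. Up to the branch divisor, the
paracanonical curves of $T$ push forward to bicanonical curves of $S$.
This confines them to countably many linear equivalence classes, whereas
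$\Pic^0(T)$ is uncountable. The same argument, applied to $S$ itself,
first shows that $q(S)=0$.

Several ingredients are borrowed. The opening intersection inequalities
appear, for $p_g=0$, in \cite{ML}. So does the double cover, together
with the proof that its branch divisor is smooth. The rounding of the
fixed part in Proposition \ref{h1} and the divisibility argument in
Proposition \ref{pencil}\,(iii) are adapted from \cite{CV}. Adding two
opposite paracanonical curves to get a bicanonical curve is a standard
device for irregular surfaces (see for instance \cite{CCM}). What appears
to be new is the use of Lemma \ref{para}, in particular on the double
cover by way of the norm map.\\

We work over $\C$, and surfaces are smooth and projective. Linear
equivalence is written $\sim$, numerical equivalence $\equiv$, and
$\lfloor\Delta\rfloor$ is the integral part of a $\Q$-divisor $\Delta$.
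A linear system is composite with a pencil if the image of its rational
map is a curve. An irreducible curve is \emph{contracted} by a rational
map if the map is constant on a dense open subset of it. By a
\emph{paracanonical curve} on a surface $T$ we mean a member of
$|K_T+\alpha|$ for some $\alpha\in\Pic^0(T)$ with $\alpha\neq 0$.

\section{\bf Proof of Theorem \ref{main}}

We use the Kawamata--Viehweg vanishing theorem in the following form.

\begin{thm}[\cite{Ka}, \cite{V}]\label{KV}
Let $N$ be a divisor on a surface $S$, and let $\Delta$ be a $\Q$-divisor
with simple normal crossing support and coefficients in $[0,1)$. If
$N-\Delta$ is nef and big, then $H^1(S,K_S+N)=0$.
\end{thm}

\begin{facts}\label{std}
Besides Riemann--Roch, adjunction, the index theorem and the construction
of double covers, we need the following (see \cite[Chapter VII]{BHPV}).
Every surface $S$ of general type has $\chi(\sO_S)\geq 1$. If $S$ is
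minimal, then $K_S$ is nef, $K_S^2\geq 1$ and
$p_2(S)=K_S^2+\chi(\sO_S)$. The irreducible curves $E$ with
$K_S\cdot E=0$ are then the $(-2)$-curves, that is, the smooth rational
curves with $E^2=-2$. They form configurations of type $A$, $D$, $E$. In
particular their union has simple normal crossings, its intersection
matrix is negative definite, and its dual graph is a forest in which no
vertex has more than three neighbours.
\end{facts}

The next lemma will be applied twice.

\begin{lem}\label{para}
Let $T$ be a surface of general type, not necessarily minimal, with
$q(T)>0$.
\begin{enumerate}
\item[(1)] $|K_T+\alpha|\neq\emptyset$ for every non-zero
$\alpha\in\Pic^0(T)$.
\item[(2)] Let $\psi:T\dashrightarrow\bP^1$ be a dominant rational map,
and let $R\subset T$ be a finite, possibly empty, union of rational
curves. Then some paracanonical curve has a component which is neither
contracted by $\psi$ nor contained in $R$.
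\end{enumerate}
\end{lem}

\begin{proof}
For $\alpha\neq 0$ one has $h^2(K_T+\alpha)=h^0(-\alpha)=0$, so
$h^0(K_T+\alpha)\geq\chi(\sO_T)\geq 1$. This is (1).

Suppose that (2) fails. Blowing up a point leaves $\Pic^0(T)$ unchanged,
and the only new component it gives to a paracanonical curve is the
exceptional curve, which we add to $R$. So we may assume that $\psi$ is a
morphism. Let $f:T\to\Gamma$ be the fibration in its Stein factorization,
and let $F$ be a general fibre.

Since $F$ has genus at least two, a paracanonical curve $D$ satisfies
$D\cdot F=K_T\cdot F>0$. Hence a component of $D$ dominates $\Gamma$.
This component must lie in $R$, so $\Gamma\cong\bP^1$.

The fibres of $f$ are therefore linearly equivalent, and all but finitely
many of them are smooth and irreducible. Thus the components of all the
fibres, together with those of $R$, generate a finitely generated
subgroup of $\Pic(T)$. By (1) and our assumption, this countable group
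contains $K_T+\alpha$ for every non-zero $\alpha\in\Pic^0(T)$. But
$\Pic^0(T)$ is uncountable.
\end{proof}

We first determine the invariants of a possible counterexample.

\begin{prop}\label{pencil}
Let $S$ be a minimal surface of general type with $p_2(S)>2$, and suppose
that $|2K_S|$ is composite with a pencil. Let $Z$ be the fixed part of
$|2K_S|$. Then:
\begin{enumerate}
\item[(i)] All components of $Z$ are $(-2)$-curves. There are an integer
$a\geq 2$ and a linear pencil $\{C_t\}_{t\in\bP^1}$ without fixed
components, defining a map $\psi:S\dashrightarrow\bP^1$, such that
$$|2K_S|=\{\,C_{t_1}+\cdots+C_{t_a}+Z\ :\ t_1,\ldots,t_a\in\bP^1\,\}.$$
In particular, each component of a bicanonical curve is contracted by
$\psi$ or lies in $Z$.
\item[(ii)] $q(S)=0$.
\item[(iii)] $K_S\cdot C_t=2$, $K_S^2=a$ and $\chi(\sO_S)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\tau:S'\to S$ resolve the indeterminacy of the bicanonical map,
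and let $f:S'\to\Gamma$ be the fibration in the Stein factorization. The
moving part of $|2\tau^*K_S|$ is $f^*|A|$, for a divisor $A$ on $\Gamma$
with $h^0(\Gamma,A)=p_2(S)$. Put $a=\deg A$ and $C_t=\tau_*f^*(t)$ for
$t\in\Gamma$, and let $C$ be a general $C_t$. The curve $C$ is
irreducible with $C^2\geq 0$, so $K_S\cdot C\geq 1$ by \ref{std}. We have
\begin{equation}\label{e1}
a\geq p_2(S)-1=K_S^2+\chi(\sO_S)-1\geq K_S^2,
\end{equation}
and in particular $a\geq 2$. Since $2K_S\equiv aC+Z$ and $K_S$ is nef,
\begin{equation}\label{e2}
2K_S^2=a\,K_S\cdot C+K_S\cdot Z\geq a\,K_S\cdot C.
\end{equation}

If $K_S\cdot C\geq 2$, then $K_S\cdot C=2$ and equality holds throughout
(\ref{e1}) and (\ref{e2}). In this case the invariants are those of
(iii).

If $K_S\cdot C=1$, then $C^2$ is odd by adjunction, and the index theorem
$K_S^2\,C^2\leq(K_S\cdot C)^2$ gives $K_S^2=C^2=1$ and $K_S\equiv C$.
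Then $(a-2)C+Z\equiv 0$, so $a=2$ and $Z=0$. By (\ref{e1}), $p_2(S)=3$
and $\chi(\sO_S)=2$.

In both cases $K_S\cdot Z=0$ and $h^0(\Gamma,A)=\deg A+1$. The first
equality shows that $Z$ consists of $(-2)$-curves. The second, as
$\deg A>0$, shows that $\Gamma\cong\bP^1$. This proves (i).

(ii) Suppose $q(S)>0$, and let $D\in|K_S+\alpha|$ be any paracanonical
curve. By Lemma \ref{para}\,(1) there is a curve $D'\in|K_S-\alpha|$.
Since $D+D'\in|2K_S|$, each component of $D$ is contracted by $\psi$ or
lies in $Z$. This contradicts Lemma \ref{para}\,(2).

(iii) We must exclude $K_S\cdot C=1$. In that case $\chi(\sO_S)=2$ and
(ii) give $p_g(S)=1$. The canonical curve $D$ satisfies $2D=C_s+C_t$ for
some $s,t\in\bP^1$. If $s\neq t$, then $C_s$ and $C_t$ have no common
component, so $C_s$ is twice a divisor, contradicting $K_S\cdot C_s=1$.
If $s=t$, then $D=C_s$ moves in a pencil, contradicting $p_g(S)=1$.
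\end{proof}

\begin{prop}\label{h1}
In the situation of Proposition \ref{pencil}, let $C$ be a member of the
pencil and put
$$\textstyle N=K_S-C-\lfloor\frac{1}{a}Z\rfloor.$$
Then $H^1(S,K_S+N)\neq 0$, and $a=2$.
\end{prop}

\begin{proof}
From
$$\textstyle K_S+N\sim(a-1)C+\big(Z-\lfloor\frac{1}{a}Z\rfloor\big)$$
we get $h^0(K_S+N)\geq a$. On the other hand $K_S\cdot N=a-2$, so the
index theorem gives $N^2\leq(a-2)^2/a\leq a-2$. By Riemann--Roch,
$$\textstyle \chi(\sO_S(K_S+N))=1+\frac{1}{2}(N^2+K_S\cdot N)\leq a-1.$$
Hence $H^1(S,K_S+N)\neq 0$.

The $\Q$-divisor $\Delta=\frac{1}{a}Z-\lfloor\frac{1}{a}Z\rfloor$ has
simple normal crossing support by \ref{std}, and
$$\textstyle N-\Delta=K_S-\frac{1}{a}(aC+Z)\equiv\frac{a-2}{a}K_S.$$
For $a>2$ this would be nef and big, contrary to Theorem \ref{KV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $p_2(S)\leq 2$, the bicanonical image has dimension at most one.
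Assume that $p_2(S)>2$ and that the bicanonical map is not generically
finite. Then $|2K_S|$ is composite with a pencil, and we keep the
notation of Propositions \ref{pencil} and \ref{h1}. Since $a=2$,
$$\textstyle 2N\sim B,\qquad\mbox{where}\quad
B=Z-2\lfloor\frac{1}{2}Z\rfloor$$
is a reduced divisor, possibly zero. Let $\pi:T\to S$ be the double cover
defined by this relation. It is branched along $B$, and
$$\pi_*\sO_T=\sO_S\oplus\sO_S(-N),\qquad K_T\sim\pi^*(K_S+N).$$

\begin{claim}\label{cover}
$T$ is a smooth connected surface of general type with $q(T)>0$, and all
components of $\pi^{-1}(Z)$ are rational.
\end{claim}

\begin{proof}
The number $E\cdot B=2E\cdot N$ is even for every curve $E$. If two
components of $B$ met, the dual graph of $B$, being a forest, would have
a vertex $E$ with exactly one neighbour. This would give $E\cdot B=-1$.
So $B$ is smooth, and hence so is $T$.

The curves of $T$ over $B$ are isomorphic to components of $B$, hence
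rational. Any other component $E$ of $Z$ has $E\cdot B\leq 3$ by
\ref{std}, so $E\cdot B$ is $0$ or $2$. A double cover of $E\cong\bP^1$
with at most two branch points has rational components.

By Serre duality and Proposition \ref{h1}, $H^1(S,-N)\neq 0$. As
$q(S)=0$, this implies $N\not\sim 0$, so $T$ is connected, and
$q(T)=h^1(S,-N)>0$. Finally, $T$ is of general type because it dominates
$S$.
\end{proof}

\begin{claim}\label{norm}
For every paracanonical curve $D$ on $T$, the divisor $\pi_*D-B$ belongs
to $|2K_S|$.
\end{claim}

\begin{proof}
The norm map $\pi_*:\Pic(T)\to\Pic(S)$ sends $\Pic^0(T)$ to
$\Pic^0(S)=0$. Hence
$$\pi_*D\sim\pi_*K_T\sim 2(K_S+N)\sim 2K_S+B.$$
Write $\pi_*D-B=G-B'$, with $G$ and $B'$ effective and without common
components. Then $B'\leq B$, so
$$0=2K_S\cdot B'=G\cdot B'-(B')^2\geq-(B')^2.$$
The intersection form on the $(-2)$-curves is negative definite, and
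therefore $B'=0$.
\end{proof}

Since $\pi$ is finite, Claim \ref{norm} and Proposition \ref{pencil}\,(i)
show that every component of every paracanonical curve on $T$ is
contracted by $\psi\circ\pi$ or lies in $R=\pi^{-1}(Z)$. In view of Claim
\ref{cover}, this contradicts Lemma \ref{para}\,(2).
\end{proof}

\end{document}
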